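\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Planar and Extremal Families of $K_2$-hypohamiltonian Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\begin{minipage}{130mm}
{\bf Abstract.} A graph is \emph{$K_2$-hypohamiltonian} if it has no hamiltonian cycle, but has one whenever both ends of an edge are deleted. Goedgebeur, Renders and Zamfirescu constructed planar such graphs of every order $n\ge 134$. We lower this bound to $56$. From $48$, the order of the smallest known example, onwards, only the orders $51$ and $55$ remain open. We also show that the largest maximum degree of a $K_2$-hypohamiltonian graph of order $n$ is $n/2-\Theta(1)$, and that the largest size lies between $(1/18-o(1))n^2$ and $n^2/5$. Their constructions gave $(n-1)/3$ and $2n-5$, respectively.
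\end{minipage}\end{center}

\section{Introduction}

A graph $G$ is \emph{$K_2$-hamiltonian} if $G-u-v$ is hamiltonian for every edge $uv$, and \emph{$K_2$-hypohamiltonian} if in addition $G$ is non-hamiltonian. These notions were introduced by Zamfirescu~\cite{Za21}. They are modelled on \emph{hypohamiltonian} graphs, the non-hamiltonian graphs whose vertex-deleted subgraphs are all hamiltonian.

Goedgebeur, Renders, Wiener and Zamfirescu~\cite{GRWZ} found planar $K_2$-hypohamiltonian graphs of orders $48$, $49$, $50$, $52$, $53$, and of every order $n\ge177$. Goedgebeur, Renders and Zamfirescu~\cite{GRZ} lowered $177$ to $134$, and showed by computer that there is no planar example on fewer than $24$ vertices. Both thresholds come from gluing together several graphs of order about $50$. We instead enlarge a single graph by $6$ or $9$ vertices at a time. This gives the order $54$ and every order $n\ge56$ (Theorem~\ref{thm:planar}).

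Thomassen~\cite{Th81} constructed hypohamiltonian graphs of order $n$ with maximum degree $n/2-O(1)$ and with $n^2/4-O(n)$ edges. The corresponding problem for $K_2$-hypohamiltonian graphs was raised in~\cite{GRZ}. That paper gives a family with maximum degree $(n-1)/3$ and size $2n-5$, and notes that no non-trivial upper bounds were known. We prove that the maximum degree is at most $n/2-1$ and the size at most $n^2/5$ (Theorem~\ref{thm:upper}). The first bound is attained up to an additive constant (Theorem~\ref{thm:degree}), and the second up to a constant factor (Theorem~\ref{thm:size}). Our dense examples are also hypohamiltonian. They can be given girth $3$ or girth $4$, two cases whose existence was left open in~\cite{GRZ}. The recent counterexamples of Lin and Wang~\cite{LW} to a conjecture of Gr\"unbaum already include $K_2$-hypohamiltonian graphs with $4$-cycles, but these have linearly many edges.

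We do not decide the planar orders $51$ and $55$ or those below $48$, and we do not determine the leading constant of the largest size.

Section~\ref{sec:bounds} contains the upper bounds. In Section~\ref{sec:families} we first treat planar graphs. We then describe a general way of completing a graph to a $K_2$-hypohamiltonian one, and apply it to the maximum degree and the size. The new arguments require no computer.

All graphs are finite and simple unless stated otherwise. $K_2$-hypohamiltonian graphs are $3$-connected~\cite{Za21}. We write $N(U)$ for the set of all vertices with a neighbour in $U$; this set may intersect $U$. We use Grinberg's criterion~\cite{Gr68}: given a hamiltonian cycle of a plane multigraph, the sum of $|f|-2$ over the faces $f$ inside the cycle equals the same sum over the faces outside.

\section{Obstructions to large degree and size}\label{sec:bounds}

We begin with a variant of P\'osa's rotation lemma~\cite{Po76}. The difference is that end-vertices adjacent to other end-vertices are counted as well.

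\begin{lemma}\label{lem:posa}
Let $H$ be a graph and $S\subseteq V(H)$. Let $R$ be the set of vertices at which some hamiltonian path of $H$ starting in $S$ ends. Then $|Z|<2|N(Z)\cap R|$ for every non-empty $Z\subseteq N(R)$.
\end{lemma}
\begin{proof}
Let $Z$ be a minimal counterexample and put $Y=N(Z)\cap R$. For non-empty $Y'\subseteq Y$, minimality gives $|Z\setminus N(Y')|\le2|Y\setminus Y'|$, so $|Z\cap N(Y')|\ge2|Y'|$. By Hall's theorem we can assign to each $y\in Y$ two neighbours in $Z$, its \emph{children}, so that no vertex has two parents.

Direct an arc from each parent to each of its children. A vertex has depth $0$ if it has no parent or lies on a directed cycle. Otherwise its depth is one more than that of its parent. The \emph{level} of an edge carrying an arc is the depth of the head of this arc, and all other edges have level $\infty$. Among the hamiltonian paths from $S$ to $Y$, choose $\mathfrak p$ with as many edges of level $0$ as possible, then as many of level $1$, and so on.

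The last vertex $y$ of $\mathfrak p$ has a child $z$ with $yz\notin E(\mathfrak p)$. Let $z^+$ be the successor of $z$ on $\mathfrak p$. The path $\mathfrak p+yz-zz^+$ has the same first vertex, and it ends at $z^+\in N(Z)\cap R=Y$. As $y$ is the only parent of $z$, the level of $zz^+$ exceeds that of $yz$ unless $y,z,z^+$ are consecutive on a directed cycle $y_0y_1\ldots y_{t-1}$. By the choice of $\mathfrak p$ the latter holds, and the new path is again extremal.

We can therefore repeat the step indefinitely. With $y=y_0$ and indices modulo $t$, step $i$ adds the absent edge $y_{2i}y_{2i+1}$ and removes $y_{2i+1}y_{2i+2}$. If $t$ is even, then $y_0y_1$ is added twice without being removed, a contradiction. If $t$ is odd, every $y_j$ is at some time the last vertex. But the part of $\mathfrak p$ up to its first vertex on the directed cycle never changes, again a contradiction.
\end{proof}

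\begin{theorem}\label{thm:upper}
A $K_2$-hypohamiltonian graph $G$ of order $n$ has maximum degree at most $n/2-1$ and size at most $n^2/5$.
\end{theorem}
\begin{proof}
Let $v\in V(G)$, $H=G-v$ and $S=N_G(v)$, and define $R$ as in Lemma~\ref{lem:posa}. All further neighbourhoods are taken in $H$. As $G$ is non-hamiltonian, $R\cap S=\emptyset$. Let $u\in S$ and $y\in N(u)$. A hamiltonian cycle of $H-u$ yields hamiltonian paths of $H$ from $u$ to both neighbours of $y$ on the cycle. Hence $|R|\ge2$ and $N(S)\subseteq N(R)$.

Put $S_1=S\cap N(R)$, $R_1=R\cap N(R)$ and $Z=S_1\cup R_1$. Since $N(Z)\subseteq N(R)$, we have $N(Z)\cap R\subseteq R_1$. If $S_1\neq\emptyset$, Lemma~\ref{lem:posa} gives $|S_1|+|R_1|<2|R_1|$, so $|S_1|\le|R|-1$.

The vertices of $S\setminus S_1$ have no neighbours in $R$. They have none in $S$ either, as $N(S)\subseteq N(R)$. So their neighbours lie in $W=V(H)\setminus(S\cup R)$. For any $u\in S$, a hamiltonian cycle of $H-u$ shows that at most $|W|$ of them are different from $u$. Taking $u\in S_1$ if possible, and using $|R|\ge 2$ otherwise, we obtain $|S|\le|R|+|W|-1=n-2-|S|$. This is the first bound.

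Now fix $u\in S$ and orient a hamiltonian cycle $\mathfrak h$ of $H-u$. Let $A$ and $B$ be the sets of successors on $\mathfrak h$ of the vertices in $N(u)$ and $S-u$, respectively. Then $A\subseteq R$ and $B\subseteq N(S)\subseteq N(R)$. There is no edge $a^+b^+$ with $a^+\in A$ and $b^+\in B$, since otherwise $\mathfrak h-aa^+-bb^++a^+b^++auvb$ would be a hamiltonian cycle of $G$. Lemma~\ref{lem:posa}, applied to $B$, gives $|R|>|A|+|B|/2$. Writing $d$ for the degree in $G$,
\[n-1\ge|S|+|R|>d(v)+d(u)-1+(d(v)-1)/2.\]
Thus $3d(v)+2d(u)\le2n$, and by symmetry $d(u)+d(v)\le4n/5$. If $G$ has $m$ edges, summing over them gives $4m^2/n\le\sum_v d(v)^2\le4nm/5$.
\end{proof}

\section{Infinite families of $K_2$-hypohamiltonian graphs}\label{sec:families}

\subsection{Planar $K_2$-hypohamiltonian graphs}

A \emph{patch} is a $2$-connected plane graph whose outer face has size $10$ and whose inner faces are pentagons. Let $\Lambda$ consist of the path $012\ldots9$, two vertices $p,q$, and the edges $15$, $48$, $p0$, $p6$, $q3$, $q9$. It is the patch formed by the four faces meeting an edge of the dodecahedron, and its outer cycle is $p0123q9876$. We call its vertices of degree $2$, namely $p,0,2,q,9,7$, \emph{terminals}.

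Suppose that $G$ contains $\Lambda$ as an induced subgraph, and let $D$ be a patch with a listed outer cycle. We write $G[D]$ for the graph obtained by replacing $\Lambda$ with $D$, the outer cycles being matched in the listed order. If $G$ is plane and the pentagons of $\Lambda$ are faces, then $G[D]$ is planar. A \emph{traversal} of a graph with terminals is a spanning set of disjoint non-trivial paths whose ends are terminals. We separate its paths by vertical bars.

Grinberg's criterion was used to exclude traversals of pentagonal pieces by Faulkner and Younger~\cite{FY} and in~\cite{GRWZ}. The point of the next proof is that $\Lambda$ has every traversal which the criterion allows.

\begin{lemma}\label{lem:nonham}
Let $G$ be non-hamiltonian and contain an induced copy of $\Lambda$ whose vertices are cubic in $G$. Then $G[D]$ is non-hamiltonian for every patch $D$.
\end{lemma}
\begin{proof}
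A hamiltonian cycle of $G[D]$ meets $D$ in a traversal with $k\le3$ paths, which cannot cross. It suffices to find a traversal of $\Lambda$ joining the same pairs of terminals.

Suppose that the paths join the ends of $k$ disjoint arcs of the outer cycle, of total length $\ell$. Draw $k$ new edges in the outer face, joining the ends of consecutive arcs. This produces a hamiltonian cycle. On one side of it lie $k$ new faces of total size $10-\ell+k$, and on the other side lies the outer face, of size $\ell+k$. All other faces are pentagons. Grinberg's criterion gives $10-\ell-k\equiv\ell+k-2\pmod3$, that is, $\ell+k\equiv0\pmod 3$.

Consecutive terminals are at distances $1,2,2,1,2,2$. For $k=1$ we get $\ell\in\{2,5,8\}$, and for $k=2$ we get $\ell\in\{4,7\}$. For $k=3$, three disjoint arcs would have $\ell=5$, so one of the paths must separate the other two. Up to the two reflections of $\Lambda$, the following traversals realise all of these pairings:
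\[\begin{array}{ll}
k=1:& 0p6789q34512,\quad p0123456789q,\quad 210p6543q987;\\
k=2:& p0\,|\,21567843q9,\quad 0p6512\,|\,9q3487,\quad 012\,|\,p6543q987,\quad 015432\,|\,q9876p;\\
k=3:& p6510\,|\,23487\,|\,q9,\quad 012\,|\,p6543q\,|\,987.
\end{array}\]
This proves the lemma.
\end{proof}

Let $\Lambda_6$ consist of the path $0,1,\ldots,15$, the edges from $i$ to $i+4$ for $i\in\{1,4,7,10\}$, a vertex $p$ adjacent to $0,6,12$, and a vertex $q$ adjacent to $3,9,15$. It is a patch with six more vertices than $\Lambda$. Its outer cycle is $p,0,1,2,3,q,15,14,13,12$.

\begin{lemma}\label{lem:six}
Let $G$ be $K_2$-hamiltonian and contain an induced copy of $\Lambda$ in which $0,\ldots,9$ are cubic in $G$. Then $G[\Lambda_6]$ is $K_2$-hamiltonian.
\end{lemma}
\begin{proof}
Let $7'$ be the neighbour of $7$ outside $\Lambda$. Any cycle of $G$ through $9$ can be \emph{stretched} to a cycle of $G[\Lambda_6]$ which also contains $10,\ldots,15$. If it uses the edge $77'$, replace this edge by $7,11,12,13,7'$ and the vertex $9$ by $9,10,14,15$. Otherwise replace $9$ by $9,10,\ldots,15$.

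An edge $uv$ of $G[\Lambda_6]$ with no end in $\{9,\ldots,15\}$ is an edge of $G-9$, and we stretch a hamiltonian cycle of $G-u-v$. The symmetries $i\mapsto9-i$ of $\Lambda$ and $i\mapsto15-i$ of $\Lambda_6$, which exchange $p$ and $q$, give the same conclusion for edges with no end in $\{0,\ldots,6\}$. No edge meets both sets.
\end{proof}

Let $\Lambda_9$ be obtained from $\Lambda_6$ by replacing the path $0,p,12$ with a path $ABCDEF$. Here $A$ and $D$ are joined to $1$, $E$ is joined to $6$, $C$ and $F$ are joined to $13$, and $F$ is joined to $11$. The two additional faces are $1,A,B,C,D$ and $13,C,D,E,F$. So $\Lambda_9$ is a patch with nine more vertices than $\Lambda$. Its outer cycle is $B,A,1,2,3,q,15,14,13,C$, and its terminals $B,A,2,q,15,13$ correspond to $p,0,2,q,9,7$.

\begin{lemma}\label{lem:nine}
Let $G$ be $K_2$-hamiltonian and contain an induced copy of $\Lambda$ whose vertices are cubic in $G$. Then $G[\Lambda_9]$ is $K_2$-hamiltonian.
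\end{lemma}
\begin{proof}
By Lemma~\ref{lem:six}, $G'=G[\Lambda_6]$ is $K_2$-hamiltonian. Let $0'$ and $p'$ be the neighbours of $0$ and $p$ outside the patch. A cycle of $G'$ through $0$, $p$ and $12$ turns into a cycle of $G[\Lambda_9]$ through $A,\ldots,F$ as follows, depending on the two neighbours of $p$ on it.
\[\begin{array}{ll@{\qquad}ll}
0,12:& 0,p,12\mapsto ABCDEF & 6,p':& 0\mapsto A,\ \ p\mapsto BCDE,\ \ 12\mapsto F\\
0,6:& 0,p\mapsto ABCDE,\ \ 12\mapsto F & 12,p':& 0\mapsto A,\ \ p,12\mapsto BCDEF\\
0,p':& 0,p\mapsto AB,\ \ 12\mapsto CDEF & 12,6:& 0\mapsto ABCD,\ \ p,12\mapsto EF
\end{array}\]
This settles all edges with no end in $\{A,\ldots,F\}$. Thirteen edges remain.

For $AB$ and $Bp'$, take a hamiltonian cycle of $G'-p-0$ and $G'-p-p'$, respectively. Replace $12$ by $CDEF$ and, if present, $0$ by $A$. For $EF$ and $E6$, use $G'-p-12$ and $G'-p-6$. Replace $0$ by $ABCD$ and, if present, $12$ by $F$. For $A0'$ and $A1$, stretch a hamiltonian cycle of $G-0-0'$ and $G-0-1$. The result contains $p',p,6$, and we replace $p$ by $BCDE$ and $12$ by $F$.

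For each of the other seven edges $e'$, Table~\ref{tab} names an edge $e$ of $\Lambda$. It lists all traversals of $\Lambda-V(e)$, which are found by following the edges forced at vertices of small degree. Next to each is a traversal of $\Lambda_9-V(e')$ joining the corresponding terminals. A hamiltonian cycle of $G-V(e)$ therefore yields one of $G[\Lambda_9]-V(e')$.
\end{proof}

\begin{table}[htb]\centering\small
\begin{tabular}{c|c|l|l}
$e'$&$e$&$\Lambda-V(e)$&$\Lambda_9-V(e')$\\\hline
$C,D$&$56$&$p0123487\,|\,9q$&$B,A,1,2,3,4,5,6,E,F,11,7,8,9,10,14,13\,|\,15,q$\\
&&$p012\,|\,7843q9$&$B,A,1,2\,|\,13,F,E,6,5,4,3,q,9,8,7,11,10,14,15$\\\hline
$B,C$&$p6$&$015432\,|\,789q$&$A,1,D,E,6,5,4,3,2\,|\,13,F,11,7,8,9,10,14,15,q$\\
&&$015487\,|\,23q9$&$A,1,D,E,F,13\,|\,2,3,q,9,8,4,5,6,7,11,10,14,15$\\\hline
$D,E$&$45$&$p6789*q3210$&$B,C,13,F,11,7,6,5,4,8,9,10,14,15*q,3,2,1,A$\\
&&$9876p0123q$&$15,14,10,9,8,4,5,6,7,11,F,13,C,B,A,1,2,3,q$\\\hline
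$D,1$&$15$&$0p67\,|\,23489q$&$A,B,C,13\,|\,2,3,4,5,6,E,F,11,7,8,9,10,14,15,q$\\
&&$0p678432\,|\,9q$&$A,B,C,13,14,10,9,8,7,11,F,E,6,5,4,3,2\,|\,15,q$\\\hline
$F,11$&$15$&$0p67\,|\,23489q$&$A,B,C,13\,|\,2,3,4,5,1,D,E,6,7,8,9,10,14,15,q$\\
&&$0p678432\,|\,9q$&$A,B,C,13,14,10,9,8,7,6,E,D,1,5,4,3,2\,|\,15,q$\\\hline
$C,13$&$67$&$p015489*q32$&$B,A,1,D,E,F,11,7,6,5,4,8,9,10,14,15*q,3,2$\\
&&$p0\,|\,9845123q$&$B,A\,|\,15,14,10,9,8,4,5,6,7,11,F,E,D,1,2,3,q$\\\hline
$F,13$&$78$&$9q3456p*012$&$15,14,10,11,7,6,E,D,C,B*A,1,5,4,8,9,q,3,2$\\
&&$9q\,|\,p6543210$&$15,14,10,11,7,8,9,q\,|\,B,C,D,E,6,5,4,3,2,1,A$
\end{tabular}
\caption{Traversals for Lemma~\ref{lem:nine}. An asterisk marks an edge which may be present or absent.}\label{tab}
\end{table}

\begin{theorem}\label{thm:planar}
There is a planar $K_2$-hypohamiltonian graph of order $n$ for every $n\ge56$, and more generally for every $n\ge48$ with $n\notin\{51,55\}$.
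\end{theorem}
\begin{proof}
Let $G$ be a plane $K_2$-hypohamiltonian graph of order $n_0$ with an induced copy of $\Lambda$ whose vertices are cubic and whose pentagons are faces. By Lemmas~\ref{lem:six} and~\ref{lem:nine}, $G[\Lambda_6]$ and $G[\Lambda_9]$ are $K_2$-hamiltonian. Each contains a copy of $\Lambda$ to which Lemma~\ref{lem:six} applies. In $\Lambda_6$ it has the vertices $0,\ldots,9,p,q$. In $\Lambda_9$ these roles are played by $3,\ldots,11,F,q,E$.

Applying Lemma~\ref{lem:six} repeatedly, we obtain $K_2$-hamiltonian graphs of order $n_0+3t$ for every $t\ge2$. Each has the form $G[D]$ for a patch $D$. So it is planar, and it is non-hamiltonian by Lemma~\ref{lem:nonham}. We now give such graphs $G$ for $n_0=48,50,52$.

Let $J_{18}$ be the dodecahedron with two adjacent vertices deleted. It is shown in~\cite[Section~2]{GRWZ} that three copies of $J_{18}$, joined in a ring by identifying vertices of degree $2$ in pairs, form a planar $K_2$-hypohamiltonian graph of order $48$. In each copy, the four faces meeting the edge antipodal to the deleted one contain no identified vertex. They form the required copy of $\Lambda$.

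The planar $K_2$-hypohamiltonian graphs $G_{50}$ and $G_{52}$ of~\cite{GRWZ} are drawn in the appendix of~\cite{GRZ}, with a path $a'abb'$ marked. In $G_{50}$, consider the pentagon containing $a,b$ and its edge opposite $b$. In $G_{52}$, consider the pentagon containing $b,b'$ and its edge opposite $b'$. In both cases the four faces meeting this edge form the required copy. With the vertex numbers used in the arXiv source of~\cite{GRZ}, the vertices $0,\ldots,9,p,q$ are
\begin{align*}
&44,45,35,25,36,46,47,38,37,26,50,15 &&\text{in }G_{50},\\
&20,30,21,31,42,41,40,49,43,32,29,22 &&\text{in }G_{52}.
\end{align*}

We obtain the order $54$ and all orders $n\ge56$. The orders $48,49,50,52,53$ are given in~\cite{GRWZ}.
\end{proof}

\subsection{Completion to a $K_2$-hypohamiltonian graph}

We next show how a graph with suitable path systems can be completed by a number of vertices which does not depend on its order. We need three auxiliary constructions.

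To \emph{expand} a cubic vertex with neighbours $y_0,y_1,y_2$ is to replace it by a cycle $c_0\ldots c_{3t-1}$, where $t\ge2$ and $c_i$ is joined to $y_{i\bmod3}$. For $t=2$ this is the gluing of a fragment of the Petersen graph, an operation going back to Thomassen~\cite{Th78} and used for $K_2$-hamiltonicity in~\cite{GRWZ}. For general $t$ it underlies the family with maximum degree $(n-1)/3$ in~\cite{GRZ}.

\begin{lemma}\label{lem:expand}
Let $G'$ be a non-hamiltonian graph of order at least $5$, and let $F$ be an independent set of cubic vertices. Suppose that $G'-y$ is hamiltonian for all $y\in N(F)$, and that $G'-u-v$ is hamiltonian for all edges $uv$ of $G'-F$. Then expanding every vertex of $F$ yields a $K_2$-hypohamiltonian graph $G$. Moreover, $G-z$ is hamiltonian if $z$ is a new vertex or if $G'-z$ is hamiltonian.
\end{lemma}
\begin{proof}
A hamiltonian cycle of $G$ omits at most three edges of a new cycle. If it omits three, it cannot leave the new cycle and $y_0,y_1,y_2$. Suppose that it omits exactly $c_ic_{i+1}$ and $c_jc_{j+1}$. If $i\equiv j\pmod3$, the two remaining arcs join the same two vertices. Otherwise one arc has both ends attached to the same vertex. In each case the cycle closes too early. So it omits one edge of each new cycle, and it contracts to a hamiltonian cycle of $G'$, a contradiction.

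Any two of $y_0,y_1,y_2$ are joined by a path through the whole new cycle. Hence the assumed cycles of $G'$ extend to $G$. By symmetry it remains to treat the following three deletions. In each we start from a hamiltonian cycle of the stated subgraph of $G'$, and replace its passage through the expanded vertex by the stated path.
\[\begin{array}{lll}
G-c_0-y_0:&G'-y_0,&y_1c_1c_2\ldots c_{3t-1}y_2;\\
G-c_0-c_1:&G'-y_2,&y_0c_3c_2y_2c_{3t-1}c_{3t-2}\ldots c_4y_1;\\
G-c_0:&G'-y_1,&y_0c_3c_2c_1y_1c_4c_5\ldots c_{3t-1}y_2.
\end{array}\]
This completes the proof.
\end{proof}

A \emph{connector} is a bipartite graph with one more black than white vertex, together with edges from black vertices to outside vertices, such that every black vertex is cubic. A single cubic vertex is an example. By counting colours, a hamiltonian cycle meets a connector in exactly one path. A path in a connector \emph{links} the two distinct outside vertices to which its ends are attached. A \emph{link of the connector} is a pair linked by a spanning path.

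Subgraphs with few prescribed ways of being traversed go back to Chv\'atal's flip-flops~\cite{Ch73}; see also~\cite{Jo,LW}. We need one with two links and one with all possible links.

\begin{lemma}\label{lem:switch}
For distinct $p,q,r,s$ there is a connector, called a \emph{switch}, whose links are precisely $pq$ and $rs$. After deleting any white vertex, it is spanned by two disjoint paths with links $\{pr,rq\}$, $\{rp,ps\}$ or $\{pr,qs\}$.
\end{lemma}
\begin{proof}
Take the cycle $1,2,\ldots,12$ and a vertex $13$ adjacent to $4,8,12$. The odd vertices are black. Join $p$ to $1$ and $5$, $q$ to $9$, $r$ to $3$ and $11$, and $s$ to $7$.

Consider a spanning path with ends in $\{1,3,\ldots,11\}$. Up to a rotation, it contains $12,13,4$. It then contains $1,2,3$ and $5,6,\ldots,11$. So it is $3,2,1,12,13,4,5,\ldots,11$ or $1,2,3,4,13,12,11,\ldots,5$. Hence the possible pairs of ends are exactly those congruent modulo $4$, and the links are $pq$ and $rs$. For the second claim we list the deleted vertex and the two paths:
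\[\begin{array}{rl@{\qquad}rl}
2:&1,12,13,8,7,6,5,4,3\,|\,9,10,11&4:&3,2,1,12,13,8,7,6,5\,|\,9,10,11\\
6:&5,4,13,12,11,10,9,8,7\,|\,1,2,3&8:&7,6,5,4,13,12,11,10,9\,|\,1,2,3\\
10:&9,8,7,6,5,4,13,12,11\,|\,1,2,3&12:&1,2,3,4,13,8,9,10,11\,|\,5,6,7.
\end{array}\]
These have the required links.
\end{proof}

\begin{lemma}\label{lem:joint}
For every set $T$ with $|T|\ge7$ there is a connector, called a \emph{joint on $T$}, whose links are all pairs in $T$, and which has the following property. For every white vertex $z$ there are distinct $x,x'\in T$ such that, for all distinct $y,y'\in T\setminus\{x,x'\}$, the joint without $z$ is spanned by two disjoint paths linking $\{x,x'\}$ to $\{y,y'\}$.
\end{lemma}
\begin{proof}
Choose a cyclic sequence $x_0,\ldots,x_m$ in $T$ in which any four consecutive terms are distinct. We require every pair in $T$ to occur as $\{x_i,x_{i+1}\}$ both within the first third and within the last third of $x_2,\ldots,x_{m-1}$. To obtain it, list the pairs and insert further terms, each different from the three terms on either side.

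The white vertices are $b_i,c_i$ for $1\le i\le m$, with $c_0=c_m$ and $c_{m+1}=c_1$. For $1\le i\le m$, \emph{unit $i$} is a path $t_ib_ie_i$, where the black vertex $t_i$ is joined to $c_i,x_i$ and the black vertex $e_i$ to $c_{i-1},c_{i+1}$. \emph{Unit $0$} is a black vertex joined to $c_0,c_1,x_0$.

For $1\le i<m$, use the units as follows. Unit $j$ joins $c_j$ to $c_{j+1}$ for $0\le j<i$, and $c_j$ to $c_{j-1}$ for $j>i+1$. Unit $i$ joins $x_i$ to $c_{i+1}$, and unit $i+1$ joins $x_{i+1}$ to $c_i$. This gives the spanning path $x_i,c_{i+1},\ldots,c_m,c_1,\ldots,c_i,x_{i+1}$.

Let $z\in\{b_j,c_j\}$. By reversing the sequence we may assume $j\le(m+1)/2$. Take the above path with $\{x_i,x_{i+1}\}=\{y,y'\}$ in the last third. Its initial part can be \emph{stopped at $c_l$}, for $-1\le l<j$, as follows.
\begin{itemize}
\item If $l\ge1$, unit $l$ joins $c_l$ to $c_{l-1}$, and unit $l-1$ joins $x_{l-1}$ to $c_l$.
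\item If $l=0$, unit $0$ joins $c_0$ to $x_0$.
\item If $l=-1$, unit $m$ joins $x_m$ to $c_{m-1}$.
\end{itemize}
If $z=c_j$, stop at $c_{j-1}$ and let unit $j$ join $x_j$ to $c_{j+1}$. If $z=b_j$, stop at $c_{j-2}$ and start the second path with $x_j,t_j,c_j$, unit $j-1$, $c_{j-1},e_j,c_{j+1}$. The two new ends are $x_j$ and one of the three terms preceding it, so they are distinct. They depend only on $z$.
\end{proof}

Let $H$ be a graph with an independent set $X$ of \emph{hubs}, and let $U\subseteq V(H)$. A \emph{$j$-cover} of $H-U$ is a union $P$ of disjoint paths in $H-U$ such that every vertex outside $X\cup U$ has degree $2$ in $P$, and $P-X$ has $j$ components. Its \emph{boundary} $\partial P\subseteq X$ is its set of vertices of degree $1$. Given $k\ge2$, we call a cover \emph{good} if no $k$-cover of $H$ itself has the same boundary.

\begin{proposition}\label{prop:complete}
Let $H$, $X\ne\emptyset$ and $k\ge2$ be as above. Suppose that
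\begin{itemize}
\item[(a)] $H-x$ has a good $(k-1)$-cover for every hub $x$, and
\item[(b)] for every edge $uv$, the graph $H-u-v$ has a good $(k-1)$-cover if $u$ or $v$ is a hub, and a good $k$-cover otherwise.
\end{itemize}
Then for every $m\ge m_0(|X|,k)$ there is a $K_2$-hypohamiltonian graph $G$ of order $|V(H)|+m$ which contains $H$ as an induced subgraph and has no triangles other than those of $H$. It is also hypohamiltonian if
\begin{itemize}
\item[(c)] $H-u$ has a good $k$-cover for every vertex $u\notin X$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Construction.} Regard the subsets of $X$ as a group, with symmetric difference written as $+$. Let $\mathcal D$ be the family of subsets which are not boundaries of $k$-covers of $H$. It contains $\emptyset$ and all sets of odd size.

Take disjoint \emph{classes} $Y_\alpha$, for $\alpha\subseteq X$, and $Y_*$, each with $K$ vertices. Here $K$ is large in terms of $|X|$ and $k$. Each hub $x$ belongs to $Y_{\{x\}}$, and all other vertices of the classes are new. Let $Y$ be the union of the classes. Put $\wt(y)=\alpha$ for $y\in Y_\alpha$, and $\wt(y)=\emptyset$ for $y\in Y_*$. The \emph{weight} of a pair is the sum of the weights of its two vertices.

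We obtain $G'$ from $H$ and $Y$ by adding the following connectors. Those in (1)--(3) have pairwise disjoint sets of neighbours, none of which is a hub.
\begin{enumerate}
\item[(1)] For each $\alpha\ne\emptyset$, fix $x\in\alpha$. Add four switches with $p,q,r,s$ in $Y_\emptyset$, $Y_{\{x\}}$, $Y_{\alpha\setminus\{x\}}$, $Y_\alpha$, respectively.
\item[(2)] For each $\delta\in\mathcal D$, add three black vertices, the \emph{$\delta$-selectors}, each with two neighbours in $Y_*$ and one in $Y_\delta$. Add one more black vertex with one neighbour in $Y_*$ and two in $Y_\emptyset$.
\item[(3)] Let $E$ be $k$ plus the number of connectors in (1) and (2). For each $\alpha\ne\emptyset$, add $E+1$ switches with $p,q\in Y_\emptyset$ and $r,s\in Y_\alpha$.
\item[(4)] Add $K-E$ joints on each $Y_\alpha$ with $\alpha\ne\emptyset$, and $K-3|\mathcal D|$ joints on $Y_*$. Add joints on $Y_\emptyset$ until the total number of connectors is $|Y|-k$.
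\end{enumerate}

A link of a vertex in (2) is \emph{short} if it contains fewer vertices of $Y_*$ than that vertex has neighbours there. A short link of a $\delta$-selector has weight $\delta$. All other links in (2), (3) and (4) have weight $\emptyset$. Both links of a switch in (1) have weight $\{x\}$.

\emph{The graph $G'$ is non-hamiltonian.} A hamiltonian cycle would give a cycle on $Y$, consisting of one link of each connector and $k$ passages through $H-X$. Its edges in $H$ form a $k$-cover $P$.

The joints on $Y_*$ account for $2K-6|\mathcal D|$ of the $2K$ edge-ends in $Y_*$. The vertices in (2) can supply at most $6|\mathcal D|+1$ ends, so exactly one of their links is short. The weights of all edges of a cycle on $Y$ sum to $\emptyset$. The links in (1) contribute $\emptyset$, and the passages through $H-X$ contribute $\partial P$. Hence $\partial P$ is the weight of the short link. So $\partial P\in\mathcal D$, a contradiction.

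\emph{Good covers extend.} Let $U\subseteq V(H)\setminus X$, and let $P$ be a good cover of $H-U$. We consider two situations.
\begin{itemize}
\item $P$ is a $k$-cover, and nothing else is deleted.
\item $P$ is a $(k-1)$-cover, and we delete one more vertex $z$, which is white or lies in $Y$. We assume that $P$ avoids $z$. If $z$ lies in a joint on $Y_{\{x\}}$, we assume that $P$ avoids $x$.
\end{itemize}
We claim that the remaining subgraph of $G'$ is hamiltonian. In the first situation, all references to $z$ below are to be ignored.

We build a graph $M$ on $Y-z$. It starts with the pairs of hubs joined by the components of $P-X$. The \emph{load} of a class is the sum of the degrees of its vertices in $M$. We call a class \emph{affected} if $z$ lies in it or in one of its joints.

If $z$ lies in a switch, add the two links from Lemma~\ref{lem:switch}. If $z$ is an outside neighbour of a switch, add the link avoiding $z$. This switch is then left alone. For each $\alpha$, let one of the other switches in (1) link $rs$, and let the rest link $pq$.

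The total weight $\sigma$ of $M$ is now $\partial P$, or $\partial P+\{x\}$ if a switch in (1) has the links $\{pr,qs\}$. In the second case $\sigma$ has odd size, so in both cases $\sigma\in\mathcal D$. In (2), give one $\sigma$-selector a short link. If $Y_*$ is affected, choose two further short links of equal weight. All other vertices in (2) receive links which are not short. As there are three selectors of each kind, all links can be chosen to avoid $z$. Now $M$ has total weight $\emptyset$. The load of $Y_*$ is $6|\mathcal D|$, or $6|\mathcal D|-2$ if $Y_*$ is affected.

Go through the sets $\alpha$ with $|\alpha|\ge2$ in order of decreasing size. If the load of $Y_\alpha$ is odd, change one switch for $\alpha$ in (1) from $pq$ to $rs$. This preserves the total weight, and otherwise changes only the loads of classes with smaller index sets. Afterwards all these classes have even load. So do the classes $Y_{\{x\}}$, because the total weight is $\emptyset$.

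For $\alpha\ne\emptyset$, the load of $Y_\alpha$ is at most $2E$, and at most $2E-2$ if $Y_\alpha$ is affected. Choose the links of the remaining switches in (3) so that equality holds.

If $z$ lies in a joint, add the two links from Lemma~\ref{lem:joint}, with $y,y'$ isolated in $M$. The vertices $x,x'$ of that lemma had degree at most $1$ in $M$. So in every case $M$ is a union of disjoint paths and isolated vertices.

For each class other than $Y_\emptyset$, the load plus twice the number of its unused joints now equals twice its number of vertices in $Y-z$. The same holds for $Y_\emptyset$, because $|E(M)|$ plus the number of all unused joints is $|Y-z|$.

Consider the multigraph whose vertices are the classes and whose edges are the non-trivial paths of $M$. All its degrees are even. It is connected, by the links $rs$ in (1) and the short link of the $\sigma$-selector. An Euler tour arranges the paths cyclically so that consecutive ends lie in the same class. Join these ends, inserting each isolated vertex of $M$ at some passage through its class. We obtain a spanning cycle on $Y-z$ which contains $M$. In each class it has as many new edges as there are unused joints. Letting these joints supply the new edges proves the claim.

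\emph{Conclusion.} By (a) and the claim, $G'-z$ is hamiltonian whenever $z$ is white or lies in $Y$. The edges of $G'$ with no black end are those of $H$, and (b) applies to them. So Lemma~\ref{lem:expand} applies with $F$ the set of black vertices. Under (c), all vertex-deleted subgraphs of the resulting graph are hamiltonian.

Lengthening one of the new cycles adds any multiple of $3$ vertices. Lemma~\ref{lem:expand} may be applied again to a vertex of a new cycle, which adds $5$ vertices. Hence all sufficiently large $m$ occur. None of these steps creates a triangle.
\end{proof}

\subsection{$K_2$-hypohamiltonian graphs with large maximum degree}

In both applications $H$ contains cycles $x_0x_1\ldots$ whose vertices are \emph{labelled} by their indices modulo $4$ or modulo $6$. A cover omits some edges of such a cycle, leaving \emph{arcs}. We count the ends of the arcs with multiplicity, and use the following observation.
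\begin{quote}
$(*)$ If exactly two edges are omitted, with labels $\{j-1,j\}$ and $\{j,j+1\}$, then one of the two arcs has the label $j$ at both ends.
\end{quote}

\begin{theorem}\label{thm:degree}
There is a constant $c$ such that for every sufficiently large $n$ there is a $K_2$-hypohamiltonian graph of order $n$ with maximum degree at least $n/2-c$.
\end{theorem}
\begin{proof}
Let $L=x_0\ldots x_{4\ell-1}$ be a cycle with $\ell\ge3$, labelled modulo $4$. Take hubs $h_0,h_1,h_2,h_3,p,q$, and join $h_j$ to all vertices with label $j$. Add a vertex $v$ adjacent to all vertices with label $0$ or $1$, and a vertex $s$ adjacent to $v,p,q$. Call this graph $H$, and let $k=2$. For $t\in\{p,q\}$, we claim that none of
\[\{h_2,h_3\},\quad\{h_0,h_1,h_2,h_3\},\quad\{p,q,h_0,h_2\},\quad\{p,q,h_1,h_3\},\quad\{t,h_2\},\quad\{t,h_3\}\]
is the boundary of a $2$-cover $P$ of $H$.

The first two sets are excluded because $P$ contains $sp$ or $sq$. For the others, note that $P$ has four edges at hubs. Whichever two edges it uses at $s$, it therefore has four edges leaving $L$. So $P$ omits two edges of $L$, and the ends of the arcs have two even and two odd labels.

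If $\partial P=\{p,q,h_{i-1},h_{i+1}\}$, the two ends attached to $v$ have the same parity, and hence the same label. If $\partial P=\{t,h_i\}$ with $i\in\{2,3\}$, some hub $h_j$ has degree $2$. The other two ends are attached to $h_i$ and $v$, and by parity their labels are $i$ and $i-2$. In both cases $(*)$ gives an arc with both ends attached to the same vertex, which is impossible. This proves the claim.

We now give the required covers. We write $x_a\to x_b$ for the path along $L$ in increasing cyclic order. For (a), one of the $1$-covers $t\,s\,v\,x_0\to x_{-1}\,h_3$ and $h_2\,x_2\to x_1\,v\,s\,t$ avoids any given hub. For (b), we go through the edges of $H$.
\begin{itemize}
\item For $vx_i$, use $h_{i+1}\,x_{i+1}\to x_{i-1}\,h_{i-1}$ and $psq$.
\item For $vs$, use $h_1x_1x_2h_2$ and $h_3\,x_3\to x_0\,h_0$.
\item For $st$, use $h_3x_3x_4\,v\,x_5\to x_2\,h_2$.
\item For $h_ix_i$, start with $x_{i+1}\to x_{i-1}$. For $x_ix_{i+1}$, start with $x_{i+5}x_{i+4}x_{i+3}x_{i+2}\,h_{i+2}\,x_{i+6}\to x_{i-1}$. In both cases one end has its label in $\{0,1\}$, and we continue it by $vsp$. The other end has its label in $\{2,3\}$, and we attach it to its hub.
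\end{itemize}
By the claim, all these covers are good. The graph $H$ has order $4\ell+8$, and $v$ has degree $2\ell+1$. Apply Proposition~\ref{prop:complete} with $m_0\le m\le m_0+3$.
\end{proof}

\subsection{$K_2$-hypohamiltonian graphs with large size}

\begin{theorem}\label{thm:size}
Fix $r\ge2$. For every sufficiently large $n$ there is a hypohamiltonian $K_2$-hamiltonian graph of order $n$ with at least $(1-1/r)n^2/18-O(n)$ edges. Its girth is $4$ if $r=2$, and $3$ otherwise.
\end{theorem}
\begin{proof}
Take $r$ \emph{main} cycles of length $6\ell$ and two \emph{auxiliary} cycles of length $6$, all labelled modulo $6$. Give each cycle eight hubs of its own: two for each of the labels $0,3$, and one for each other label. Join each hub to all vertices of its cycle with its label. Finally, join two vertices by a \emph{chord} if they lie on different main cycles and both have labels in $\{0,3\}$. Call this graph $H$, and let $k=4r$.

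Call a cycle \emph{full} in a cover if its eight hubs all lie in the boundary. This can be achieved with four arcs, by omitting $x_0x_1$, $x_2x_3$, $x_3x_4$ and $x_5x_6$.

A cover of $H$ uses no chord at a full cycle. Indeed, every omitted edge has an end with label in $\{1,2,4,5\}$, and this end must be attached to a hub. So at most four edges are omitted, and the hubs take all eight ends.

In the covers below, every arc has its ends attached to hubs, and no hub is used twice. Cycles which are not mentioned are full.

\emph{Condition (a), and edges at hubs.} Choose three cycles, one main and both auxiliary, including the cycle of the given hub. Cover each of them by one arc. For (a), omit one edge of each, avoiding the label of the given hub. For an edge between a hub and $x_i$, use the arc $x_{i+1}\to x_{i-1}$ on that cycle, and omit one edge of each of the other two. This gives $k-1$ arcs.

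A $k$-cover of $H$ with the same boundary uses no chords, as only one main cycle is not full. It has exactly one hub of degree $2$, with label $j$ say. The cycle of this hub has four ends, with labels $j,j,a,b$ where $a\ne b$. So $\{a,b\}=\{j-1,j+1\}$, and $(*)$ gives a contradiction.

\emph{Condition (c), and edges of the cycles.} Let $x_i$, or $x_i$ and $x_{i+1}$, be deleted from a cycle $L$. Choose three cycles as before, including $L$. The remainder of $L$ is one arc, whose ends have labels differing by $2$ or $3$. Cover an auxiliary cycle other than $L$ by the two arcs $x_1x_2$ and $x_3\to x_0$, and cover the third cycle by one arc. This gives $k$ arcs.

A $k$-cover of $H$ with the same boundary uses no chords and has no hub of degree $2$. So it omits exactly one edge of $L$. But then the two ends on $L$ have consecutive labels, a contradiction.

\emph{Chords.} Let the ends of a chord be deleted from the main cycles $L$ and $L'$. Each remainder is one arc. Cover one auxiliary cycle by two arcs as above. Again we have $k$ arcs.

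Consider a $k$-cover of $H$ with the same boundary, and let $i\in\{0,3\}$ be the label of the deleted vertex of $L$. The only ends on $L$ attached to hubs are one with label $i-1$ and one with label $i+1$. Hence exactly two edges of $L$ are omitted, with labels $\{i-1,i\}$ and $\{i,i+1\}$. By $(*)$, one arc of $L$ has chords at both ends. The same holds for $L'$, and no other cycle is met by chords. So these two arcs and the chords form a cycle, a contradiction.

Thus Proposition~\ref{prop:complete} applies, and its constant depends only on $r$. For every large $n$ we obtain a graph with $\ell=n/(6r)-O(1)$ and $\binom r2(2\ell)^2$ chords. The chords form $4$-cycles, and $H$ contains a triangle if and only if $r\ge3$.
\end{proof}

Letting $r$ tend to infinity, we see that the largest size of a $K_2$-hypohamiltonian graph of order $n$ lies between $(1/18-o(1))n^2$ and $n^2/5$. We do not know whether the maximum degree in Theorem~\ref{thm:degree} can be attained by graphs which are also hypohamiltonian.

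\begin{thebibliography}{99}\small
\bibitem{Ch73} V.~Chv\'atal. Flip-flops in hypohamiltonian graphs. \emph{Canad. Math. Bull.} 16 (1973) 33--41.
\bibitem{FY} G.~B.~Faulkner and D.~H.~Younger. Non-Hamiltonian cubic planar maps. \emph{Discrete Math.} 7 (1974) 67--74.
\bibitem{GRWZ} J.~Goedgebeur, J.~Renders, G.~Wiener and C.~T.~Zamfirescu. $K_2$-Hamiltonian graphs: II. \emph{J. Graph Theory} (2024); arXiv:2311.05262.
\bibitem{GRZ} J.~Goedgebeur, J.~Renders and C.~T.~Zamfirescu. Generation and new infinite families of $K_2$-hypohamiltonian graphs. \emph{Discrete Math.} 347 (2024) 113981; arXiv:2311.10593.
\bibitem{Gr68} E.~J.~Grinberg. Plane homogeneous graphs of degree three without Hamiltonian circuits. \emph{Latvian Math. Yearbook} 4 (1968) 51--58.
\bibitem{Jo} J.~Jooken. An infinite family of bipartite hypotraceable graphs. arXiv:2611.23018 (2026).
\bibitem{LW} J.~Lin and X.~Wang. Hamiltonicity of induced subgraphs versus longest cycles and paths. arXiv:2612.34600 (2026).
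\bibitem{Po76} L.~P\'osa. Hamiltonian circuits in random graphs. \emph{Discrete Math.} 14 (1976) 359--364.
\bibitem{Th78} C.~Thomassen. Hypohamiltonian graphs and digraphs. In \emph{Theory and Applications of Graphs}, Lecture Notes in Math. 642, Springer (1978) 557--571.
\bibitem{Th81} C.~Thomassen. Planar cubic hypohamiltonian and hypotraceable graphs. \emph{J. Combin. Theory Ser. B} 30 (1981) 36--44.
\bibitem{Za21} C.~T.~Zamfirescu. $K_2$-Hamiltonian graphs: I. \emph{SIAM J. Discrete Math.} 35 (2021) 1706--1728.
\end{thebibliography}

\end{document}
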